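\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{From Symbiotic Branching to Stable Jumps as $\gamma \to \infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
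We study the symbiotic branching model on the real line as its branching rate $\gamma$ tends to infinity. For complementary Heaviside initial data, this is the diffusive scaling limit of the model. Convergence was known when the two driving noises are negatively correlated. We prove it for every correlation $\rho\in(-1,1)$, including the mutually catalytic model $\rho=0$, and we find a sharp transition. For $\rho\le 0$, the limit is continuous and the convergence is locally uniform in time. For $\rho>0$, the Gaussian noise disappears and is replaced by a pure jump noise, which is stable with index $\pi/\arccos(-\rho)$. The convergence then holds in the Meyer--Zheng and $S$ topologies, and fails in the $J_1$ topology.
\end{abstract}

\medskip
\noindent\textbf{MSC2020 subject classifications:} 60K35, 60F17 (primary), 60H15, 60G52, 60J68 (secondary).

\section{Introduction}

The mutually catalytic model of \citet{DP98} describes two populations which diffuse in space, each of them branching at a rate proportional to the local density of the other. By correlating the two noises, \citet{EF04} obtained the \textit{symbiotic branching model}
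\begin{equation}\label{eq:spde}
\partial_t u=\tfrac12\,\partial_x^2u+\sqrt{\gamma\,uv}\;\dot W^1,\qquad
\partial_t v=\tfrac12\,\partial_x^2v+\sqrt{\gamma\,uv}\;\dot W^2,\qquad t>0,\ x\in\R,
\end{equation}
where $\gamma>0$ and $\dot W^1,\dot W^2$ are space-time white noises with correlation $\rho$. This family connects the stepping stone model ($\rho=-1$, $u+v=1$), the mutually catalytic model ($\rho=0$) and the parabolic Anderson model ($\rho=1$, $u=v$).

Its large-scale behaviour is governed by large values of $\gamma$. Indeed, if $(u,v)$ solves \eqref{eq:spde}, then
\begin{equation}\label{eq:scaling}
\big(u_{n^2t}(nx),\,v_{n^2t}(nx)\big)
\end{equation}
solves it with rate $n\gamma$. The complementary Heaviside data $(\1_{\R_-},\1_{\R_+})$, which describe two populations meeting at an interface, are invariant under this scaling. This leads to the following question.
\begin{center}
\textit{Does the solution of \eqref{eq:spde} converge as $\gamma\to\infty$, and does its limit remain continuous?}
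\end{center}

For $\rho=-1$, \citet{Tr95} proved that the rescaled interface converges to a Brownian motion. The closest work to ours is that of \citet*{BHO16}. They proved convergence in the Meyer--Zheng topology for $\rho\in(-1,0)$. For $\rho<-1/\sqrt2$ and Heaviside data, they also obtained convergence in the space of continuous paths. The limit was studied further, still for negative $\rho$, by \citet{HO15} and \citet*{HOV18}. These works rely on second moments which stay bounded as $\gamma\to\infty$, and such bounds are false for $\rho\ge0$. On a lattice, the infinite rate model was constructed by \citet{KM12} for $\rho=0$ and by \citet{DM12} for general $\rho$, and it has jumps whatever the correlation. On the line, to our knowledge, both the convergence for $\rho\ge0$ and the continuity of the limit for $\rho\ge-1/\sqrt2$ have remained open.

We answer both parts of the question for all $\rho\in(-1,1)$ and all tempered initial data. The limit always exists (Theorem~\ref{thm:conv}). It is continuous if $\rho\le0$, and it is driven by stable jumps alone if $\rho>0$ (Theorem~\ref{thm:jumps}).

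Our starting point is the work of \citet*{AAR25} on the hyper-rough square-root process; see also \citet*{AAS26}. There, a continuous martingale is viewed as a Brownian motion run on a clock. When the memory kernel collapses to a Dirac mass, the clock converges in the $M_1$ topology to a first-passage process, and the martingale converges in the $S$ topology to a jump process. The L\'evy exponent of the limit is then the root of an algebraic equation. We show that the same mechanism operates in \eqref{eq:spde}. The heat kernel takes the place of the fractional kernel, and the exit of a planar Brownian motion from a sector takes the place of the first passage at a level. Since the model is not affine, no Riccati equation is available. We replace it by an averaged and discounted form of the self-duality of \citet{My98} and \citet{EF04}, which needs no uniform second moment.

We now fix the setting. Let $w(x):=1/\cosh x$. We fix $\rho\in(-1,1)$ and nonnegative measurable functions $u_0,v_0$ which are \textit{tempered}, meaning that $(u_0+v_0)w^\lambda$ is bounded for every $\lambda>0$. By \citet{EF04}, equation \eqref{eq:spde} has a nonnegative tempered weak solution $X^\gamma=(u^\gamma,v^\gamma)$, which is continuous on $(0,\infty)\times\R$ and unique in law. Set
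$$
\Lambda^\gamma_t(dx):=\gamma\int_0^tu^\gamma_s(x)\,v^\gamma_s(x)\,ds\,dx .
$$
There are continuous martingale measures $M^1,M^2$, in the sense of \citet{Wa86}, such that
\begin{equation}\label{eq:mp}
\begin{gathered}
d\ip{u^\gamma_t}{\phi}=\tfrac12\ip{u^\gamma_t}{\phi''}\,dt+dM^1_t(\phi),\qquad
d\ip{v^\gamma_t}{\phi}=\tfrac12\ip{v^\gamma_t}{\phi''}\,dt+dM^2_t(\phi),\\
[M^j(\phi),M^j(\psi)]=\ip{\Lambda^\gamma}{\phi\psi},\qquad [M^1(\phi),M^2(\psi)]=\rho\,\ip{\Lambda^\gamma}{\phi\psi}.
\end{gathered}
\end{equation}
The noise coefficient grows linearly, so the standard estimates of \citet{Sh94} and \citet{EF04} give, for each fixed $\gamma$,
\begin{equation}\label{eq:L2}
\sup_{t\le t_0}\E\,\ip{(u^\gamma_t+v^\gamma_t)^2}{w^\lambda}<\infty,\qquad t_0,\lambda>0 .
\end{equation}
If $u_0,v_0$ have compact support, then \eqref{eq:L2} holds for all $\lambda\in\R$, and $u^\gamma_t,v^\gamma_t$ decay faster than any exponential.
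\begin{center}
\textit{Our goal is to determine the limit in law of $X^\gamma$ as a pair of measure-valued processes.}
\end{center}

Section~\ref{S:intuition} explains where the stable index comes from. Section~\ref{S:main} states the theorems and the four lemmas behind them, and Section~\ref{S:proofs} proves them. A product formula and the weak path topologies are recalled in Appendices~\ref{A:product} and~\ref{A:top}.

\paragraph*{Notation.} We write $\ip{\mu}{\phi}=\int\phi\,d\mu$ and identify a density with its measure. The space $\M$ consists of the nonnegative measures $\mu$ on $\R$ such that $w^\lambda\mu$ is finite for all $\lambda>0$. It is Polish for the weak convergence of all the measures $w^\lambda\mu$. The heat semigroup is $P_t=e^{t\partial_x^2/2}$, with kernel $p_t$. Brackets of complex martingales are bilinear. The constant $c$ may change from line to line, but never depends on $\gamma$. We use freely that $w'/w=-\tanh$, $|w''|\le w$ and $w(x+y)\le e^{|y|}w(x)$.

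\section{Intuition for the stable limit}\label{S:intuition}

We first describe the limiting noise. Set
$$
\beta:=\tfrac12\arccos(-\rho),\qquad \alpha:=\frac{\pi}{2\beta}\in(1,\infty),\qquad k(z):=e^{-z}-1+z .
$$
Note that $\alpha<2$ if and only if $\rho>0$, and that $|k(z)|\le 2(|z|\wedge|z|^2)$ for $\Re z\ge0$.

\begin{definition}[Stable noise]\label{def:stable}
Let $\alpha<2$, and let $L$ be a predictable random Radon measure on $\R_+\times\R$. An $\alpha$-stable noise with intensity $L$ is a point process $N(dt,dx,dh)$ on $\R_+\times\R\times(0,\infty)$ with compensator $L(dt,dx)\,h^{-1-\alpha}dh$. We write $\widetilde N$ for $N$ minus its compensator.
\end{definition}

The angle $\beta$ is the one that makes the noise in \eqref{eq:spde} isotropic. For $X=(u,v)$, let
$$
Z(X,\phi):=e^{i\beta}\ip{u}{\phi}+e^{-i\beta}\ip{v}{\phi}.
$$
For $\phi\ge0$, this number lies in the closed sector $\mathcal S:=\{re^{i\vartheta}:r\ge0,\ |\vartheta|\le\beta\}$, and
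\begin{equation}\label{eq:compare}
\cos\beta\;\ip{u+v}{\phi}\le|Z(X,\phi)|\le\ip{u+v}{\phi}.
\end{equation}
Since $\cos2\beta=-\rho$, the martingale measure $M:=e^{i\beta}M^1+e^{-i\beta}M^2$ satisfies
\begin{equation}\label{eq:conformal}
[M(\phi),M(\psi)]=0,\qquad [M(\phi),\overline{M(\psi)}]=2(1-\rho^2)\,\ip{\Lambda^\gamma}{\phi\psi}.
\end{equation}
The next lemma is classical. Its use for this model goes back to \citet{DP98} and \citet*{BDE11}. \textit{We fix $q\in(1,\alpha\wedge2)$ for the rest of the paper.}

\begin{lemma}\label{lem:sector}
Let $Y$ be a continuous local martingale with values in $\mathcal S$ such that $[Y,Y]=0$. Then $\Re (Y^q)$ is a nonnegative local martingale, $Y$ never vanishes on $\{Y_0\ne0\}$, and
$$
\E\Big[\sup_t|Y_t|^q+[Y,\overline Y]_\infty^{q/2}\,\Big|\,\F_0\Big]\le c\,|Y_0|^q,\qquad c=c(\rho,q).
$$
\end{lemma}
\begin{proof}
On $\{Y_0=0\}$, the nonnegative local martingale $\Re Y$ vanishes, and so does $Y$. Otherwise $Y$ is a time-changed planar Brownian motion, which does not hit the origin. The map $z\mapsto z^q$ is holomorphic near $\mathcal S\setminus\{0\}$, and $\Re (z^q)\ge\cos(q\beta)|z|^q$ on $\mathcal S$, with $q\beta<\pi/2$. Thus $\Re(Y^q)$ is a nonnegative local martingale, and $\E[|Y_\tau|^q\,|\,\F_0]\le|Y_0|^q/\cos(q\beta)$ for bounded stopping times $\tau$. The Doob and Burkholder--Davis--Gundy (BDG) inequalities complete the proof.
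\end{proof}

The following picture is only a guide to the proofs. Let us run $X^\gamma$ on a clock $\theta$ which counts both time and quadratic variation, and let $T_\theta$ be the corresponding physical time. The mild form of \eqref{eq:spde} becomes a Volterra equation with kernel $p_{T_\theta-T_{\theta'}}$. As $\gamma\to\infty$, the function $T$ may develop flat stretches, which we call \textit{bursts}. During a burst the kernel is a Dirac mass. The two masses at a point then perform a Brownian motion in $\mathcal S$, from the apex until one type dies out. In physical time, this is a jump which creates an atom of one type.

By \eqref{eq:conformal}, the exponential $e^{-\lambda Z}$ has no It\^o correction, and this should survive in the limit. If $\Psi_1,\Psi_2$ are the Laplace exponents of the jumps of the two types, we therefore expect
\begin{equation}\label{eq:algebraic}
\Psi_1(\lambda e^{i\beta})+\Psi_2(\lambda e^{-i\beta})=0,\qquad\lambda>0 .
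\end{equation}
This plays the role of the quadratic equation which produces the inverse Gaussian exponent in \citet{AAR25}. It can be solved completely.

\begin{lemma}\label{lem:algebraic}
For $j=1,2$, let $\nu_j$ be a measure on $(0,\infty)$ which integrates $h\wedge h^2$, and let $\Psi_j(z):=\int k(zh)\,\nu_j(dh)$. Assume \eqref{eq:algebraic}. If $\rho\le0$, then $\nu_1=\nu_2=0$. If $\rho>0$, then $\nu_1(dh)=\nu_2(dh)=l\,h^{-1-\alpha}dh$ for some $l\ge0$.
\end{lemma}
\begin{proof}
Each $\Psi_j$ is continuous on $\{\Re z\ge0\}$ and holomorphic inside. It commutes with conjugation, vanishes at $0$, and is $o(|z|^2)$ at infinity by dominated convergence. Set $f_\pm(\zeta):=(\Psi_1\pm\Psi_2)(\zeta^{1/\alpha})$ for $\Re\zeta\ge0$. By \eqref{eq:algebraic}, on the imaginary axis $f_+$ is purely imaginary and $f_-$ is real. Schwarz reflection extends both to entire functions which are $o(|\zeta|^{2/\alpha})$. As $\alpha>1$, we get $f_\pm(\zeta)=c_\pm\zeta$, where $c_\pm=f_\pm(1)$ are real. Since $f_-(i)$ is real, $c_-=0$. Hence $\Psi_1(z)=\Psi_2(z)=c_+z^\alpha/2$ for $z>0$.

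If $\alpha\ge2$, the growth bound forces $c_+=0$, and $\nu_j=0$ because $k>0$ on $(0,\infty)$. If $\alpha<2$, we use $\int_0^\infty k(zh)h^{-1-\alpha}dh=\Gamma(-\alpha)z^\alpha$ and the fact that $\Psi_j''$ is the Laplace transform of $h^2\nu_j(dh)$.
\end{proof}

\begin{remark}
The threshold $\rho=0$ is the point where the opening of $\mathcal S$ is a right angle. This is also the threshold for the existence of one-sided cone points of planar Brownian motion \citep{Bu85,Sh85}. The link between such points and stable processes is due to \citet{LG87}, and the same index appears in the work of \citet*{DMS21}. These results explain the value of $\alpha$, but our proofs do not use them.
\end{remark}

\section{Main results}\label{S:main}

\subsection{Weak convergence and the transition to jumps}

Let $P^\dagger_t$ be the semigroup of two independent Brownian motions killed when they meet. Its kernel, from $(y,z)$ to $(y',z')$, is $\big(p_t(y-y')p_t(z-z')-p_t(y-z')p_t(z-y')\big)^+$.

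\begin{theorem}\label{thm:conv}
Let $\rho\in(-1,1)$. There is a c\`adl\`ag $\M^2$-valued Markov process $X=(u,v)$, started from $(u_0,v_0)$ and without fixed times of discontinuity, with the following properties.
\begin{enumerate}
\item As $\gamma\to\infty$, $X^\gamma$ converges to $X$ in finite-dimensional distributions, and weakly for the Meyer--Zheng topology. For $\phi\in C_c(\R)$, the processes $\ip{u^\gamma}{\phi}$ and $\ip{v^\gamma}{\phi}$ converge weakly for the $S$ topology on every interval $[0,t_0]$.
\item For each $t>0$, almost surely, $u_t$ and $v_t$ have densities and $u_tv_t=0$ almost everywhere. Moreover,
\begin{equation}\label{eq:killed}
\E[u_t(y)v_t(z)]\le P_t^\dagger(u_0\otimes v_0)(y,z)\quad\text{for almost every }(y,z).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{P:conv}.
\end{proof}

\begin{theorem}\label{thm:jumps}
Let $X$ be the process of Theorem~\ref{thm:conv}.
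\begin{enumerate}
\item If $\rho\in(-1,0]$, then $X$ is continuous, and $X^\gamma$ converges weakly to $X$ in $C(\R_+,\M^2)$.
\item If $\rho\in(0,1)$, then every jump of $X$ adds a single atom to exactly one of the two types. On a suitable filtered space, there are $\alpha$-stable noises $N^1,N^2$, with the same intensity $L$ and no common jump time, such that for all $\phi\in C_c^\infty(\R)$,
\begin{equation}\label{eq:stable}
\ip{u_t}{\phi}=\ip{u_0}{\phi}+\frac12\int_0^t\ip{u_s}{\phi''}\,ds+\int_0^t\!\int_\R\!\int_0^\infty h\,\phi(x)\,\widetilde N^1(ds,dx,dh),
\end{equation}
and likewise for $v$ with $N^2$. For $0\le s<t$, the process $X$ jumps in $(s,t]$ almost surely on the event $\{u_s\ne0,\ v_s\ne0\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section~\ref{P:jumps}.
\end{proof}

In particular, if $\rho>0$ and both types are present initially, the convergence cannot hold in the $J_1$ topology. By \eqref{eq:scaling}, we also obtain the scaling limit of the model.

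\begin{corollary}
Let $\rho\in(-1,1)$, $\gamma>0$ and $(u_0,v_0)=(\1_{\R_-},\1_{\R_+})$. As $n\to\infty$, the processes \eqref{eq:scaling} converge, in the sense of Theorem~\ref{thm:conv}, to a limit which does not depend on $\gamma$. At each fixed time, almost surely, the support of $u_t$ lies to the left of that of $v_t$. The limit is continuous if $\rho\le0$. If $\rho>0$, it almost surely has infinitely many jumps in every interval $(0,t]$.
\end{corollary}
\begin{proof}
Apply both theorems with rate $n\gamma$. The right-hand side of \eqref{eq:killed} vanishes for $y>z$.
\end{proof}

\begin{remark}
The law of $X$ is characterized by the duality relation \eqref{eq:limitdual} below. We do not give a formula for $L$ in terms of $X$, and we do not treat the degenerate cases $\rho=\pm1$.
\end{remark}

The proofs rest on the four lemmas below. The first two give compactness, the third identifies the limit law, and the fourth describes the bursts.

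\subsection{Estimates}

\begin{lemma}\label{lem:estimates}
For all $t_0,\lambda>0$,
\begin{equation}\label{eq:est}
\sup_\gamma\ \E\Big[\sup_{t\le t_0}\ip{u^\gamma_t+v^\gamma_t}{w^\lambda}^q+\ip{\Lambda^\gamma_{t_0}}{w^{2\lambda}}^{q/2}\Big]<\infty .
\end{equation}
If $u_0,v_0$ have compact support, this holds for all $\lambda\in\R$. Moreover,
\begin{equation}\label{eq:pointwise}
\E\big[\big(P_\eps(u^\gamma_t+v^\gamma_t)(x)\big)^q\big]\le c(\rho,q)\,\big(P_{t+\eps}(u_0+v_0)(x)\big)^q,\qquad t,\eps>0,\ x\in\R.
\end{equation}
\end{lemma}
\begin{proof}
See Section~\ref{P:estimates}.
\end{proof}

\subsection{Tightness}

Define the clock $C^\gamma_t:=t+\ip{\Lambda^\gamma_t}{w^2}$, let $T^\gamma$ be its inverse, and set
$$
\hat X^\gamma:=X^\gamma\circ T^\gamma,\qquad\hat\Lambda^\gamma:=\Lambda^\gamma\circ T^\gamma .
$$
Gaining compactness through such a time change is an idea of \citet{Ku91}.

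\begin{lemma}\label{lem:tight}
The family $(T^\gamma,\hat X^\gamma,\hat\Lambda^\gamma)_\gamma$ is tight in $C(\R_+,\R_+\times\M^2\times\M)$. Let $(T,\hat X,\hat\Lambda)$ be a limit point as $\gamma\to\infty$, with $\hat X=(\hat u,\hat v)$, and let $(\F_\theta)$ be the usual augmentation of its filtration. Set
$$
\ell_\theta:=\ip{\hat\Lambda_\theta}{w^2},\quad \mu_\theta:=w\,(\hat u_\theta+\hat v_\theta),\quad m_\theta:=\mu_\theta(\R),\quad
A_\theta:=\sum_xw(x)^2\,\hat u_\theta(\{x\})\,\hat v_\theta(\{x\}).
$$
\begin{enumerate}
\item $T$ and $\hat\Lambda$ are nondecreasing, and $T_\theta+\ell_\theta=\theta$. The first-passage times $C_t:=\inf\{\theta:T_\theta>t\}$ satisfy $\E[C_t^{1/2}]<\infty$.
\item The relations \eqref{eq:mp} hold for $(\hat X,\hat\Lambda)$, with $dT_\theta$ in place of $dt$ and continuous martingale measures $\hat M^1,\hat M^2$, for all smooth test functions with $|\phi|+|\phi''|\le cw$.
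\item For $\Theta>0$, $\sup_{\theta\le\Theta}m_\theta$ has moments of all orders. For $\theta\le\Theta$ and $\eps\le1$, the oscillation of $m$ on $[\theta,\theta+\eps]$ has fourth moment at most $c_\Theta\,\eps^2$.
\item For bounded stopping times $\sigma\le\tau$,
\begin{equation}\label{eq:sub}
\E[A_\tau-A_\sigma\,|\,\F_\sigma]\ge\rho\,\E[\ell_\tau-\ell_\sigma\,|\,\F_\sigma].
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
See Section~\ref{P:tight}.
\end{proof}

\subsection{Convergence of the Laplace--Fourier functional}

For $X=(u,v)$ and $\phi,\psi\ge0$, define
$$
X\diamond(\phi,\psi):=Z(X,\phi)+\overline{Z(X,\psi)},\qquad F\big(X,(\phi,\psi)\big):=e^{-X\diamond(\phi,\psi)} .
$$
The product $\diamond$ is symmetric on pairs of functions, and $|F|\le1$. Up to normalization, $F$ is the self-duality function of \citet{My98} and \citet{EF04}. The next lemma shows that two systems with \textit{different} large rates are almost dual, once we average over space-time shifts.

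\begin{lemma}\label{lem:dual}
Fix $s\ge0$, $t_0>0$ and nonnegative $\phi,\psi\in C_c^\infty(\R)$. Let $\tilde X$ be an independent solution of \eqref{eq:spde} with rate $\tilde\gamma$, started from $(\phi,\psi)$, and let $\tilde X^z_t:=\tilde X_t(\cdot-z)$. For every $\sigma(X^\gamma_r,\,r\le s)$-measurable $\xi$ with $|\xi|\le1$,
$$
\int_0^{t_0}\!\!\int_{-1}^1\Big|\E\big[\xi F(X^\gamma_{s+t},\tilde X^z_0)\big]-\E\big[\xi F(X^\gamma_s,\tilde X^z_t)\big]\Big|\,dz\,dt\le c\,(\gamma\wedge\tilde\gamma)^{-1/5},
$$
where $c$ does not depend on $\xi$, $\gamma$ or $\tilde\gamma$.
\end{lemma}
\begin{proof}
See Section~\ref{P:dual}.
\end{proof}

\subsection{Structure of the bursts}

Consider a limit point as in Lemma~\ref{lem:tight}, with the conventions $C_{0-}=0$ and $T_\theta=\theta$ for $\theta<0$. A \textit{burst} is a maximal interval $[a,b]$, with $a<b$, on which $T$ is constant. Equivalently, it is a nondegenerate interval $[C_{t-},C_t]$. The predictable set
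$$
\G:=\{\theta\ge0:\ T_{\theta-\eps}<T_\theta\text{ for all }\eps>0\}
$$
is the complement of the union of the intervals $(a,b]$.

\begin{lemma}\label{lem:bursts}
The following statements hold.
\begin{enumerate}
\item Almost surely, $\mu_\theta$ has no atom for any $\theta\in\G$.
\item For each $t\ge0$, almost surely $C_{t-}=C_t$.
\item Almost surely, every burst $[a,b]$ has the following properties: $\hat u_\theta\ge\hat u_a$ and $\hat v_\theta\ge\hat v_a$ for all $\theta\in[a,b]$; the measure $\mu_b$ has an atom; and $\hat u_b,\hat v_b$ have no common atom.
\item If $\rho>0$, then $\int\1_\G\,d\ell=0$ almost surely.
\end{enumerate}
\end{lemma}
\begin{proof}
See Section~\ref{P:bursts}.
\end{proof}

\section{Proofs}\label{S:proofs}

\subsection{Proof of Theorem \ref{thm:conv}}\label{P:conv}

\paragraph{Limit points.} Take any sequence $\gamma\to\infty$. By Lemma~\ref{lem:tight} and Skorokhod's representation, we may assume along a subsequence that $(T^\gamma,\hat X^\gamma,\hat\Lambda^\gamma)\to(T,\hat X,\hat\Lambda)$ locally uniformly, almost surely. Then
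$$
C_{t-}\le\liminf C^\gamma_t\le\limsup C^\gamma_t\le C_t .
$$
Define the c\`adl\`ag process $X_t:=\hat X_{C_t}$. Since $X^\gamma_t=\hat X^\gamma_{C^\gamma_t}$, we have $X^\gamma_t\to X_t$ whenever $C_{t-}=C_t$. This covers all but countably many $t$ and, by Lemma~\ref{lem:bursts}(2), any fixed $t$ almost surely. In particular $X_0=(u_0,v_0)$, and $X$ has no fixed discontinuity. With Appendix~\ref{A:top}, we obtain all the announced convergences along the subsequence.

\paragraph{Uniqueness of the limit law.} Let $0=t_1<\dots<t_n=s$, and let $\xi=f(X_{t_1},\dots,X_{t_n})$ with $f$ continuous and $|f|\le1$. The map $F(\cdot,\tilde X^z_t)$ is continuous on $\M^2$, because $\tilde X_t$ is continuous and decays rapidly. Letting $\gamma\to\infty$ in Lemma~\ref{lem:dual}, with $\tilde\gamma$ fixed, gives
\begin{equation}\label{eq:limitdual}
\int_0^{t_0}\!\!\int_{-1}^1\Big|\E\big[\xi F(X_{s+t},\tilde X^z_0)\big]-\E\big[\xi F(X_s,\tilde X^z_t)\big]\Big|\,dz\,dt\le c\,\tilde\gamma^{-1/5}.
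\end{equation}
Suppose that two limit points have the same joint law at the times $t_1,\dots,t_n$, as they do for $n=1$. The second expectation in \eqref{eq:limitdual} is then the same for both. The first one does not depend on $\tilde\gamma$. Letting $\tilde\gamma\to\infty$, we see that it is also the same for both, for almost every $(t,z)$. By continuity in $z$ and right-continuity in $t$, the two limit points give the same value to $\E[\xi F(X_{s+t},(\phi,\psi))]$ for every $t\ge0$.

The functions $F(\cdot,(\phi,\psi))$ are stable under products and under conjugation, which swaps $\phi$ and $\psi$. They generate the Borel $\sigma$-field of $\M^2$. By the monotone class theorem, the joint laws at the times $t_1,\dots,t_n,s+t$ agree. By induction, all limit points have the same law, which proves the first assertion.

By approximation in $L^1$, \eqref{eq:limitdual} extends to measurable $f$. We apply it to $\xi':=(\xi-\E[\xi|X_s])/2$, for which the second expectation vanishes. As above, $\E[\xi'F(X_{s+t},(\phi,\psi))]=0$ for all $t,\phi,\psi$. This gives the Markov property.

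\paragraph{Separation of types.} Fix $t>0$. By Fatou's lemma, \eqref{eq:pointwise} holds for $X$. Hence $\liminf_{\eps\to0}\|P_\eps(u_t+v_t)\|_{L^q([-n,n])}$ is almost surely finite for every $n$. As $q>1$, both measures have densities.

Let $g\ge0$ be smooth, with compact support in $\R^2$ away from the diagonal. The function $G_s:=P^\dagger_{t-s}g$ is nonnegative, vanishes on the diagonal, and solves $(\partial_s+\frac12\Delta)G=0$ off it. By reflection, it agrees on each half-plane with a smooth function of Gaussian decay. We apply the product formula of Appendix~\ref{A:product} to $\ip{u^\gamma_s\otimes v^\gamma_s}{G_s}$ up to time $t\wedge T^\gamma_\theta$. The only drift is \eqref{eq:kink}, so
$$
\E\big[\ip{u^\gamma_t\otimes v^\gamma_t}{g}\,\1_{\{C^\gamma_t\le\theta\}}\big]\le\ip{u_0\otimes v_0}{P^\dagger_tg}+c\,\theta/\gamma ,
$$
with $c$ independent of $\theta$. Take $\theta=\sqrt\gamma$. The indicator tends to $1$ in probability by \eqref{eq:est}. Fatou's lemma and the symmetry of $P_t^\dagger$ yield \eqref{eq:killed}.

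The right-hand side of \eqref{eq:killed} is continuous and vanishes on the diagonal. Thus $\eps^{-2}\,\E\big[u_t([x,x+\eps])\,v_t([x,x+\eps])\big]\to0$ for every $x$. Lebesgue's differentiation theorem and Fatou's lemma give $u_tv_t=0$ almost everywhere. \qed

\subsection{Proof of Theorem \ref{thm:jumps}}\label{P:jumps}

We realize the limit as $X=\hat X\circ C$, in the filtration $(\F_{C_t})$. Since $\E[C_t^{1/2}]<\infty$, any continuous $(\F_\theta)$-martingale with bracket at most $c\theta$ is turned into a martingale by this time change. Also, $\int_0^{C_t}f(\hat X_\theta)\,dT_\theta=\int_0^tf(X_s)\,ds$ for continuous $f$. By Lemma~\ref{lem:bursts}, each burst produces a nonzero jump $\hat X_b-\hat X_a$ of $X$, which is a pair of \textit{nonnegative} measures. There are no other jumps. Let $\nu(dt,d\chi)$ be the compensator of the jump measure of $X$, on $\R_+\times(\M^2\setminus\{0\})$.

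\paragraph{The algebraic equation.} As in the lattice setting of \citet{KM12}, we test against nonnegative $\phi,\psi\in C_c^\infty$ with $\phi\psi=0$. By \eqref{eq:conformal}, the process $\hat Y:=\hat X\diamond(\phi,\psi)$ satisfies $[\hat Y,\hat Y]=0$. Let $Y:=\hat Y\circ C$ and $dB_t:=\frac12X_t\diamond(\phi'',\psi'')\,dt$. Applying It\^o's formula before the time change, we find that
$$
Y-B\qquad\text{and}\qquad e^{-\lambda Y}+\lambda\int_0^\cdot e^{-\lambda Y}dB,\quad\lambda>0,
$$
are martingales. We now apply It\^o's formula with jumps to $e^{-\lambda Y}$. Uniqueness of the decomposition of a special semimartingale \citep[Section I.4c]{JS03} gives
$$
\frac{\lambda^2}{2}[Y^c,Y^c]_t+\int k\big(\lambda\,\chi\diamond(\phi,\psi)\big)\,\nu([0,t],d\chi)=0,
$$
where $Y^c$ is the continuous martingale part. Here $\zeta:=\chi\diamond(\phi,\psi)$ has nonnegative real part, and $|\zeta|\wedge|\zeta|^2$ is $\nu([0,t],\cdot)$-integrable because $Y-B$ is a martingale. Divide by $\lambda^2$ and let $\lambda\to\infty$. Dominated convergence gives $[Y^c,Y^c]=0$. Hence, almost surely,
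\begin{equation}\label{eq:LK}
\int k\big(\lambda\,\chi\diamond(\phi,\psi)\big)\,\nu([0,t],d\chi)=0,\qquad\lambda,t>0 .
\end{equation}

\paragraph{Shape of the jumps.} Let $\phi_1,\phi_2\ge0$ be test functions with disjoint supports, and let $z_j:=Z(\chi,\phi_j)$. We have $k(z+z')-k(z)-k(z')=(1-e^{-z})(1-e^{-z'})$. We use \eqref{eq:LK} with $\lambda=1$ for the pairs $(\phi_1+\phi_2,0)$, $(\phi_1,\phi_2)$, $(\phi_1,0)$, $(\phi_2,0)$ and $(0,\phi_2)$. It follows that $(1-e^{-z_1})(1-e^{-z_2})$ and $(1-e^{-z_1})(1-e^{-\bar z_2})$ both have zero integral. Adding them and taking real parts,
$$
\int\Re(1-e^{-z_1})\,\Re(1-e^{-z_2})\,\nu([0,t],d\chi)=0 .
$$
Since $\Re(1-e^{-z})>0$ on $\mathcal S\setminus\{0\}$, almost surely no jump charges both $\phi_1$ and $\phi_2$. Using countably many pairs, we see that every jump is supported at a single point. By Lemma~\ref{lem:bursts}(3), it equals $(h\delta_x,0)$ or $(0,h\delta_x)$ for some $x$ and $h>0$.

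Let $N^1,N^2$ be the point processes of the triples $(t,x,h)$ for these two kinds of jumps, and let $\nu^1,\nu^2$ be their compensators. In \eqref{eq:LK}, take $\psi=0$ and let $\phi$ increase to the indicator of a bounded open interval $I$. By dominated convergence, the measures $\nu^j([0,t]\times I\times dh)$ satisfy the assumptions of Lemma~\ref{lem:algebraic}. Almost surely, this holds for all $t$ and all $I$ with rational endpoints.

\paragraph{The case $\rho\le0$.} Lemma~\ref{lem:algebraic} gives $\nu^1=\nu^2=0$. So $X$ has no jump, there is no burst, and $C$ is continuous. In Section~\ref{P:conv}, the monotone functions $C^\gamma$ then converge to $C$ locally uniformly. Therefore $\hat X^\gamma\circ C^\gamma\to X$ locally uniformly.

\paragraph{The case $\rho>0$.} Lemma~\ref{lem:algebraic} gives
$$
\nu^1=\nu^2=L(dt,dx)\,h^{-1-\alpha}dh,\qquad L(dt,dx):=\alpha\,\nu^1(dt,dx,(1,\infty)).
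$$
To obtain \eqref{eq:stable}, it remains to show that $U:=\hat M^j(\phi)\circ C$ has no continuous martingale part. Let
$$
U^\eps_t:=\int_0^{C_t}\1_{\{T_{\theta-\eps}=T_\theta\}}\,d\hat M^j_\theta(\phi).
$$
This martingale only moves at bursts of length at least $\eps$, so it is piecewise constant. Hence $[U^c,U^c]\le[U-U^\eps,U-U^\eps]$. Using the BDG inequalities in both time scales,
$$
\E\big[[U^c,U^c]_t^{1/2}\big]\le c\,\E\Big[\sup_{s\le t}|U_s-U_s^\eps|\Big]\le c\,\E\Big[\Big(\int_0^{C_t}\1_{\{T_{\theta-\eps}<T_\theta\}}\,d\ell_\theta\Big)^{1/2}\Big].
$$
As $\eps\downarrow0$, the indicator decreases to $\1_\G$. The right-hand side tends to zero by Lemma~\ref{lem:bursts}(4), which proves \eqref{eq:stable}.

Finally, let $\sigma$ be the infimum of the jump times after $s$. There is at most one jump in $(s,\sigma]$, so the compensators give finite mass to this interval. Since $h^{-1-\alpha}dh$ has infinite mass, $L((s,\sigma]\times\R)=0$. On $\{\sigma\ge t\}$, equation \eqref{eq:stable} therefore gives $X_t=P_{t-s}X_s$. If also $u_s\ne0$ and $v_s\ne0$, both densities at time $t$ are positive everywhere. By Theorem~\ref{thm:conv}, this has probability zero. \qed

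\subsection{Proof of Lemma \ref{lem:estimates}}\label{P:estimates}

Let $\phi=w^\lambda$ or $\phi=p_\eps(x-\cdot)$. By \eqref{eq:mp} and \eqref{eq:L2},
$$
Y_s:=Z(X^\gamma_s,P_{t_0-s}\phi)=Z(X^\gamma_0,P_{t_0}\phi)+\int_0^s\!\!\int_\R P_{t_0-r}\phi(y)\,M(dr,dy),\qquad s\le t_0 .
$$
By \eqref{eq:conformal}, Lemma~\ref{lem:sector} applies to $Y$, and $[Y,\overline Y]_{t_0}=2(1-\rho^2)\int_0^{t_0}\!\int(P_{t_0-r}\phi)^2\,d\Lambda^\gamma$. We have $c^{-1}w^\lambda\le P_rw^\lambda\le c\,w^\lambda$ for $r\le t_0$. With \eqref{eq:compare}, the first choice of $\phi$ gives \eqref{eq:est}. The second choice, with $t_0=t$, gives \eqref{eq:pointwise}. \qed

\subsection{Proof of Lemma \ref{lem:tight}}\label{P:tight}

Define $\ell^\gamma$ and $m^\gamma$ from $(\hat X^\gamma,\hat\Lambda^\gamma)$ as in the statement.

\paragraph{Tightness.} Since $T^\gamma_\theta+\ell^\gamma_\theta=\theta$, both terms are $1$-Lipschitz. If $|\phi|+|\phi''|\le cw$, the processes $\ip{\hat u^\gamma}{\phi}$ and $\ip{\hat v^\gamma}{\phi}$ have drifts bounded by $c\,m^\gamma_\theta\,d\theta$ and brackets bounded by $c\,d\theta$. For $\phi=w$, the Gronwall and BDG inequalities give the bounds of item 3 for $m^\gamma$, uniformly in $\gamma$. For $\phi\in C_c^\infty$, Kolmogorov's criterion then gives tightness of these processes, while $\ip{\hat\Lambda^\gamma}{\phi}$ is uniformly Lipschitz.

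For any constants $(c_n)$, the set $\{\mu:\ip{\mu}{w^{1/n}}\le c_n\text{ for all }n\ge1\}$ is compact in $\M$. As $T^\gamma_\theta\le\theta$, the bound \eqref{eq:est} gives compact containment. Tightness follows from the criterion of \citet[Theorem~3.1]{Ja86}: it suffices to have compact containment and tightness along a family of continuous functionals which separates points and is closed under addition.

\paragraph{Items 1 to 3.} Monotonicity and the identity $T_\theta+\ell_\theta=\theta$ pass to the limit. The martingale relations do so by the uniform moment bounds, and item 3 by Fatou's lemma. By \eqref{eq:est},
$$
\P(C_t>\theta)\le\P(T_\theta<t+1)\le\sup_\gamma\P(C^\gamma_{t+1}>\theta)\le c\,\theta^{-q/2}.
$$
Since $q>1$, this gives $\E[C_t^{1/2}]<\infty$.

\paragraph{Item 4.} For $G(y,z)=w(y)w(z)\,\eta(y-z)$, a direct computation gives
\begin{equation}\label{eq:lap}
\frac{\frac12\Delta G(y,z)}{w(y)w(z)}=\eta''(y-z)-(\tanh y-\tanh z)\,\eta'(y-z)+\frac12\Big(\frac{w''(y)}{w(y)}+\frac{w''(z)}{w(z)}\Big)\eta(y-z).
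\end{equation}
Take $\eta(x)=e^{-|x|/r}$ with $r\le1/3$. Off the diagonal, $\frac12\Delta G\ge(r^{-2}-2r^{-1}-1)\,G\ge0$. By Appendix~\ref{A:product}, the process
$$
\ip{\hat u^\gamma_\theta\otimes\hat v^\gamma_\theta}{G}-\rho\,\ell^\gamma_\theta+c_r\,\theta/\gamma
$$
is a submartingale. Its first term is at most $(m^\gamma_\theta)^2$, so we may let $\gamma\to\infty$. Thus $\ip{\hat u\otimes\hat v}{G}-\rho\,\ell$ is a continuous submartingale. As $r\downarrow0$, the quantity $\ip{\hat u_\theta\otimes\hat v_\theta}{G}$ decreases to $A_\theta$ for every $\theta$. Optional stopping and dominated convergence give \eqref{eq:sub}. \qed

\subsection{Proof of Lemma \ref{lem:dual}}\label{P:dual}

In this proof we write $(u_r,v_r):=X^\gamma_{s+r}$ and $(\tilde u_t,\tilde v_t):=\tilde X_t$. For $\kappa>0$, introduce the discount factors
$$
D_r:=\exp\Big(-\kappa\gamma\int_0^r\ip{u_{r'}v_{r'}}{w^2}\,dr'\Big),\qquad
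\tilde D_t:=\exp\Big(-\kappa\tilde\gamma\int_0^t\ip{\tilde u_{t'}\tilde v_{t'}}{w^{-2}}\,dt'\Big).
$$
Pathwise, they satisfy
\begin{equation}\label{eq:disc1}
\int_0^\infty D_r\,\ip{u_rv_r}{w^2}\,dr\le\frac1{\kappa\gamma},\qquad
\int_0^\infty\tilde D_t\,\ip{\tilde u_t\tilde v_t}{w^{-2}}\,dt\le\frac1{\kappa\tilde\gamma}.
\end{equation}
Since $1-e^{-x}\le\sqrt x$, Lemma~\ref{lem:estimates} with $\lambda=1$ for $X^\gamma$ and $\lambda=-1$ for $\tilde X$ gives
\begin{equation}\label{eq:disc2}
\E[1-D_{t_0}]+\E[1-\tilde D_{t_0}]\le c\,\kappa^{1/2}.
\end{equation}
For $\eps>0$ and $|z|\le1$, set
$$
f_z(r,t):=\E\big[\xi\,D_r\tilde D_t\,F(X^\gamma_{s+r},P_\eps\tilde X^z_t)\big]=\E\big[\xi\,D_r\tilde D_t\,F(\tilde X^z_t,P_\eps X^\gamma_{s+r})\big].
$$
We apply It\^o's formula in $r$, conditionally on $\tilde X$. By \eqref{eq:conformal}, $f_z$ is absolutely continuous in $r$, with
\begin{align*}
\partial_rf_z=\E\Big[\xi D_r\tilde D_t\,F(X^\gamma_{s+r},P_\eps\tilde X^z_t)\,\Big\{&-\tfrac12X^\gamma_{s+r}\diamond(P_\eps\tilde X^z_t)''-\kappa\gamma\,\ip{u_rv_r}{w^2}\\
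&+2(1-\rho^2)\,\gamma\,\ip{u_rv_r}{P_\eps\tilde u^z_t\,P_\eps\tilde v^z_t}\Big\}\Big].
\end{align*}
The symmetric formula holds for $\partial_tf_z$. By \eqref{eq:L2} and independence, the stochastic integrals are true martingales, and both derivatives are integrable on $[0,t_0]^2$. For such a function, \citet[Lemma~4.4.10]{EK86} gives
$$
f_z(t,0)-f_z(0,t)=\int_0^t(\partial_rf_z-\partial_tf_z)(r,t-r)\,dr\quad\text{for almost every }t.
$$
The terms with second derivatives cancel in this difference. After integration in $t$ and $z$, the terms with a factor $\kappa$ contribute at most $c\,\kappa^{1/2}$, by \eqref{eq:disc2}. For the remaining terms, we use that for $g,\tilde g\ge0$,
$$
\int_{-1}^1\ip{g}{\tilde g(\cdot-z)}\,dz\le e^2\,\ip{g}{w^2}\,\ip{\tilde g}{w^{-2}}.
$$
Together with \eqref{eq:disc1}, this yields
\begin{align*}
\int_0^{t_0}\!\!\int_{-1}^1|f_z(t,0)-f_z(0,t)|\,dz\,dt\le c\,\kappa^{1/2}
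&+\frac{2e^2}{\kappa}\,\E\int_0^{t_0}\tilde D_t\,\ip{P_\eps\tilde u_t\,P_\eps\tilde v_t}{w^{-2}}\,dt\\
&+\frac{2e^2}{\kappa}\,\E\int_0^{t_0}D_r\,\ip{P_\eps u_r\,P_\eps v_r}{w^2}\,dr .
\end{align*}
Now let $\eps\to0$. The semigroup is strongly continuous on $L^2(w^{\pm2}dx)$, so \eqref{eq:L2} allows us to remove $P_\eps$. By \eqref{eq:disc1} again, the last two terms are then at most $2e^2\kappa^{-2}(\tilde\gamma^{-1}+\gamma^{-1})$ in total. Removing $D_t$ and $\tilde D_t$ from the left-hand side costs another $c\,\kappa^{1/2}$. The choice $\kappa=(\gamma\wedge\tilde\gamma)^{-2/5}$ completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:bursts}}\label{P:bursts}

\paragraph{No atoms outside the bursts.} Let $Q_\theta:=\sum_x\mu_\theta(\{x\})^2$ and $\eta_r(x):=e^{-x^2/(2r^2)}$. Define
$$
Q^r_\theta:=\iint\eta_r(y-z)\,\mu_\theta(dy)\mu_\theta(dz),\qquad
E^r_\theta:=-\iint\eta_r''(y-z)\,\mu_\theta(dy)\mu_\theta(dz).
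$$
The function $-\eta_r''$ is positive definite, so $E^r\ge0$. By dominated convergence, both $Q^r_\theta$ and $r^2E^r_\theta$ tend to $Q_\theta$ as $r\to0$.

We apply the product formula \eqref{eq:product} with both factors equal to $\hat u+\hat v$. The martingale measure of this process has bracket $2(1+\rho)\hat\Lambda$. Since $|x\eta_r'(x)|\le1$, the last two terms in \eqref{eq:lap} are each bounded by $1$. Hence, for $\theta_1\le\theta_2$,
\begin{equation}\label{eq:energy}
Q^r_{\theta_2}+\int_{\theta_1}^{\theta_2}E^r_\theta\,dT_\theta\le Q^r_{\theta_1}+R^r_{\theta_2}-R^r_{\theta_1},
\end{equation}
where
$$
R^r:=\int_0^\cdot(4+2m_\theta^2)\,d\theta+2\int_0^\cdot\!\int_\R w(x)\,(\eta_r*\mu_\theta)(x)\,(\hat M^1+\hat M^2)(d\theta,dx).
$$
The function $\eta_r*\mu_\theta$ is bounded by $m_\theta$ and tends to $\mu_\theta(\{x\})$ at every $x$. So, along a subsequence, $R^r$ converges locally uniformly almost surely to a continuous process $R$. The drift and bracket of $R$ are bounded by $c(1+m_\theta^2)\,d\theta$, so $R$ is locally $\frac13$-H\"older.

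Multiplying \eqref{eq:energy} by $r^2$ and using Fatou's lemma, we get $\int Q\,dT=0$. Dropping $E^r$ instead, we get
\begin{equation}\label{eq:Q}
Q_{\theta_2}\le Q_{\theta_1}+R_{\theta_2}-R_{\theta_1}\quad\text{for all }\theta_1\le\theta_2 .
\end{equation}
If $\theta\in\G$ and $\theta>0$, every left neighbourhood of $\theta$ has positive $dT$-measure, and hence contains a zero of $Q$. Then \eqref{eq:Q} gives $Q_\theta=0$. Also $Q_0=0$, since the initial data have densities. This proves item 1. The left endpoint of a burst lies in $\G$, so \eqref{eq:Q} also shows that, for every burst $[a,b]$,
\begin{equation}\label{eq:holder}
Q_\theta=O\big((\theta-a)^{1/3}\big)\quad\text{as }\theta\downarrow a .
\end{equation}

\paragraph{Only atoms move during a burst.} Let $\sigma$ be a finite stopping time. Set $b(\sigma):=\inf\{\theta:T_\theta>T_\sigma\}$ and $\sigma_\theta:=(\sigma+\theta)\wedge b(\sigma)$. As $T$ is constant on $[\sigma,b(\sigma)]$, for each $\theta$ we have almost surely
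\begin{equation}\label{eq:frozen}
\ip{\hat u_{\sigma_\theta}-\hat u_\sigma}{wf}=\int_\sigma^{\sigma_\theta}\!\!\int_\R wf\,d\hat M^1,\qquad
\ip{\hat v_{\sigma_\theta}-\hat v_\sigma}{wf}=\int_\sigma^{\sigma_\theta}\!\!\int_\R wf\,d\hat M^2 .
\end{equation}
This holds first for $f\in C_c^\infty$. By the monotone class theorem, it extends to all bounded $\F_\sigma\otimes\mathcal B(\R)$-measurable $f$. Thus, for an $\F_\sigma\otimes\mathcal B(\R)$-measurable random set $I$, the process $Y^I_\theta:=Z(\hat X_{\sigma_\theta},w\1_I)$ has a continuous modification to which Lemma~\ref{lem:sector} applies. Disjoint sets give strongly orthogonal martingales.

Let $J$ be the complement of the set of atoms of $\mu_\sigma$, and let $J_{n,j}:=J\cap[j/n,(j+1)/n)$. Since $q/2\le1$, Lemma~\ref{lem:sector} gives
$$
\E\Big[\Big(\int_\sigma^{b(\sigma)}\!\!\int_Jw^2\,d\hat\Lambda\Big)^{q/2}\,\Big|\,\F_\sigma\Big]\le c\sum_j\mu_\sigma(J_{n,j})^q\le c\,m_\sigma\,\sup_j\mu_\sigma(J_{n,j})^{q-1}.
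$$
The right-hand side tends to zero as $n\to\infty$, because $q>1$ and $\mu_\sigma$ has no atom in $J$. So $\hat\Lambda$ does not charge $(\sigma,b(\sigma)]\times J$. We draw three conclusions, each valid almost surely.
\begin{itemize}
\item[(a)] For all rational $\theta$, the pairs $\hat X_{\sigma_\theta}$ and $\hat X_\sigma$ agree on $J$, by \eqref{eq:frozen}. Thus the diffuse parts do not change and no new atom appears.
\item[(b)] If $\mu_\sigma$ has no atom, then $b(\sigma)-\sigma=\ell_{b(\sigma)}-\ell_\sigma=0$.
\item[(c)] Every atom $x$ of $\mu_\sigma$ is an atom of $\mu_{b(\sigma)}$, since $Y^{\{x\}}$ never vanishes. Here and below, the atoms are enumerated in an $\F_\sigma$-measurable way.
\end{itemize}
The stopping time $\sigma=C_{t-}=\inf\{\theta\ge0:T_\theta\ge t\}$ lies in $\G$, and $b(\sigma)=C_t$. So item 2 follows from item 1 and (b). Next, every burst $[a,b]$ contains a rational $\sigma<b$. By (b) and (c), $\mu_b$ has an atom.

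\paragraph{The jumps are nonnegative.} The left endpoint of a burst need not be a stopping time, so (a) does not apply to it. We must rule out that diffuse mass turns into a cloud of small atoms at that instant. Choose an integer $K$ with $K(q-1)>6$, and set
$$
\Pi_\theta:=\sum_{x_1<\dots<x_K}\ \prod_{j=1}^K\Re\big(Z(\hat X_\theta,w\1_{\{x_j\}})^q\big).
$$
This quantity is positive exactly when $\mu_\theta$ has at least $K$ atoms. By \eqref{eq:compare} and H\"older's inequality,
$$
\Pi_\theta\le\Big(\sum_x\mu_\theta(\{x\})^q\Big)^K\le\big(m_\theta^{2-q}\,Q_\theta^{q-1}\big)^K .
$$
By \eqref{eq:holder}, it follows that $\Pi_\theta=o((\theta-a)^2)$ at the start of every burst $[a,b]$.

Let $\sigma$ be a deterministic rational time. By (a), $\Pi_{\sigma_\theta}$ is a sum of products of strongly orthogonal nonnegative continuous local martingales. It is therefore a nonnegative supermartingale. For $\delta>0$, the maximal inequality gives
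$$
\P\big(\Pi_\theta>\delta\text{ for some rational }\theta\in[\sigma,b(\sigma)]\ \big|\ \F_\sigma\big)\le\Pi_\sigma/\delta .
$$
Fix $\Theta>0$. Let $\Omega_n$ be the event that, for some $\sigma\in n^{-1}\mathbb Z\cap[0,\Theta]$, we have $\Pi_\sigma\le n^{-2}$ and $\Pi_\theta>\delta$ for a rational $\theta\in[\sigma,b(\sigma)]$. Then $\P(\Omega_n)\le(n\Theta+1)/(\delta n^2)\to0$.

Suppose that a burst $[a,b]$ with $a<\Theta$ contains a rational $\theta>a$ with $\Pi_\theta>\delta$. Taking for $\sigma$ the first grid point after $a$, we see that $\Omega_n$ occurs for all large $n$. This has probability zero. Hence, almost surely, $\mu_\theta$ has fewer than $K$ atoms at every rational time inside a burst.

At such times, the atomic part of $\mu_\theta$ has mass at most $(KQ_\theta)^{1/2}$, which tends to $0$ as $\theta\downarrow a$. By (a), the diffuse part of $\hat X_\theta$ is the same for all rational $\theta\in(a,b)$. By continuity of $\hat X$, it equals $\hat X_a$. So $\hat u_\theta\ge\hat u_a$ and $\hat v_\theta\ge\hat v_a$ for these $\theta$, and by continuity for all $\theta\in[a,b]$.

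\paragraph{No common atom at the end of a burst.} Let $\sigma$ be rational and $b:=b(\sigma)$. The stopping times $\tau_n:=\inf\{\theta:T_\theta\ge T_\sigma+1/n\}$ lie in $\G$ and decrease to $b$. By item 1, $A_{\tau_n}=0$. Since $\ell$ is $1$-Lipschitz, \eqref{eq:sub} gives
$$
\E\big[A_b\,\1_{\{b<\Theta\}}\big]\le\E\big[\big(A_{\tau_n\wedge\Theta}+\tau_n\wedge\Theta-b\big)\,\1_{\{b<\Theta\}}\big].
$$
The right-hand side tends to zero by dominated convergence, as $A\le m^2$. So $A_b=0$, and item 3 is proved.

\paragraph{No noise outside the bursts when $\rho>0$.} Let $\theta\le\Theta$ and $\eps\le1$. The event $\{\theta\in\G\}$ belongs to $\F_\theta$, so \eqref{eq:sub} gives
$$
\rho\,\E\big[\1_\G(\theta)\,(\ell_{\theta+\eps}-\ell_\theta)\big]\le\E\big[\1_\G(\theta)\,A_{\theta+\eps}\big].
$$
Suppose that $\theta\in\G$ and $A_{\theta+\eps}>0$. Then $\theta+\eps\notin\G$ by item 1, so $\theta+\eps$ lies in a burst which starts at some $a\in[\theta,\theta+\eps)$. By items 1 and 3, the atomic part of $\mu_{\theta+\eps}$ has mass at most $m_{\theta+\eps}-m_a$. Thus $A_{\theta+\eps}$ is at most the squared oscillation of $m$ on $[\theta,\theta+\eps]$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:tight}(3),
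$$
\rho\,\E\int_0^\Theta\1_\G(\theta)\,\frac{\ell_{\theta+\eps}-\ell_\theta}{\eps}\,d\theta\le c\,\Big(\E\int_0^\Theta\big|\1_\G(\theta+\eps)-\1_\G(\theta)\big|\,d\theta\Big)^{1/2}.
$$
Let $\eps\to0$. The right-hand side tends to zero, by continuity of translations in $L^1$ and bounded convergence. The left-hand side tends to $\rho\,\E\int_0^\Theta\1_\G\,d\ell$, because $\ell$ is Lipschitz. This proves item 4. \qed

\appendix

\section{A product formula}\label{A:product}

Let $\pi^1,\pi^2$ be continuous $\M$-valued processes such that
$$
d\ip{\pi^j}{\phi}=\tfrac12\ip{\pi^j}{\phi''}\,dT+dV^j(\phi),\qquad[V^i(\phi),V^j(\psi)]=\varrho_{ij}\,\ip{\Lambda}{\phi\psi},
$$
where $T$ and $\Lambda$ are continuous and nondecreasing, and the $\varrho_{ij}$ are constants. Let $G(t,y,z)$ be of class $C^{1,2}$, and assume that $G$ and these derivatives are bounded by $c\,w(y)w(z)$. With $G$ evaluated at $t=T_\theta$, we have
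\begin{equation}\label{eq:product}
\begin{aligned}
d\ip{\pi^1\otimes\pi^2}{G}={}&\ip{\pi^1\otimes\pi^2}{(\partial_t+\tfrac12\Delta)G}\,dT_\theta+\varrho_{12}\int_\R G(x,x)\,\Lambda(d\theta,dx)\\
&+\int_\R\ip{\pi^2}{G(x,\cdot)}\,V^1(d\theta,dx)+\int_\R\ip{\pi^1}{G(\cdot,x)}\,V^2(d\theta,dx).
\end{aligned}
\end{equation}
For tensor products $G$, this is It\^o's product rule. The general case follows by approximation in $C^{1,2}$ and a cutoff.

We also apply the formula to $(u^\gamma,v^\gamma)$ when $G$ is continuous, but satisfies the assumptions only on each of the closed half-planes $\{y\le z\}$ and $\{y\ge z\}$. The distribution $\frac12\Delta G$ then has an additional part $\jmath(t,x)\,dx$ on the diagonal. It comes from the jump of the normal derivative, so $|\jmath|\le c\,w^2$. We mollify $G$ and use \eqref{eq:L2} and the continuity of $u^\gamma,v^\gamma$. This gives \eqref{eq:product}, with $\Delta G$ computed off the diagonal and with the additional drift
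\begin{equation}\label{eq:kink}
\ip{u^\gamma_tv^\gamma_t}{\jmath(t,\cdot)}\,dt=\frac1\gamma\int_\R\jmath(t,x)\,\Lambda^\gamma(dt,dx).
\end{equation}
Up to time $T^\gamma_\theta$, this drift has total variation at most $c\,\theta/\gamma$. The stochastic integrals stopped at that time are true martingales, since their brackets are at most $c\,\theta\sup_{\theta'\le\theta}(m^\gamma_{\theta'})^2$.

\section{The Meyer--Zheng and $S$ topologies}\label{A:top}

The topology of \citet{MZ84} on c\`adl\`ag paths is that of convergence in Lebesgue measure on bounded intervals. Pointwise convergence outside a countable set therefore implies convergence in this topology.

For real paths on $[0,t_0]$, the following condition implies that $x_n\to x$ in the $S$ topology of \citet{Ja97}. For every $\eps>0$, there are paths $y_n,y$ of finite variation, within uniform distance $\eps$ of $x_n,x$, such that $dy_n\to dy$ weakly, the initial value being counted as an atom at $0$.

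In Section~\ref{P:conv}, the paths have the form $x_n=\hat x_n\circ C^n$ and $x=\hat x\circ C$. Here $\hat x$ is continuous, $\hat x_n\to\hat x$ locally uniformly, and the nondecreasing functions $C^n$ converge to $C$ at $0$, at $t_0$ and at all continuity points of $C$. The last property is the $M_1$ convergence of the clocks. Choose a Lipschitz function $f$ within $\eps/2$ of $\hat x$ on $[0,C_{t_0}+1]$, and put $y_n:=f\circ C^n$ and $y:=f\circ C$ for large $n$. The $y_n$ have uniformly bounded variation, and they converge to $y$ almost everywhere and at both endpoints. Integration by parts gives $dy_n\to dy$, so $x_n\to x$ in the $S$ topology.

\begin{thebibliography}{99}

\bibitem[Abi Jaber et~al.(2025)Abi Jaber, Attal, and Rosenbaum]{AAR25}
E.~Abi Jaber, E.~Attal and M.~Rosenbaum. From hyper roughness to jumps as $H\to-1/2$. arXiv:2503.16985, 2025.

\bibitem[Abi Jaber et~al.(2026)Abi Jaber, Attal, and S{\o}jmark]{AAS26}
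E.~Abi Jaber, E.~Attal and A.~S{\o}jmark. Volterra clocks and their pure-jump limits: hitting times of curved boundaries. arXiv:2605.29073, 2026.

\bibitem[Blath et~al.(2011)Blath, D\"oring, and Etheridge]{BDE11}
J.~Blath, L.~D\"oring and A.~Etheridge. On the moments and the interface of the symbiotic branching model. \textit{Ann. Probab.}, 39:252--290, 2011.

\bibitem[Blath et~al.(2016)Blath, Hammer, and Ortgiese]{BHO16}
J.~Blath, M.~Hammer and M.~Ortgiese. The scaling limit of the interface of the continuous-space symbiotic branching model. \textit{Ann. Probab.}, 44:807--866, 2016.

\bibitem[Burdzy(1985)]{Bu85}
K.~Burdzy. Brownian paths and cones. \textit{Ann. Probab.}, 13:1006--1010, 1985.

\bibitem[Dawson and Perkins(1998)]{DP98}
D.~A. Dawson and E.~A. Perkins. Long-time behavior and coexistence in a mutually catalytic branching model. \textit{Ann. Probab.}, 26:1088--1138, 1998.

\bibitem[D\"oring and Mytnik(2012)]{DM12}
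L.~D\"oring and L.~Mytnik. Mutually catalytic branching processes and voter processes with strength of opinion. \textit{ALEA}, 9:1--51, 2012.

\bibitem[Duplantier et~al.(2021)Duplantier, Miller, and Sheffield]{DMS21}
B.~Duplantier, J.~Miller and S.~Sheffield. Liouville quantum gravity as a mating of trees. \textit{Ast\'erisque}, 427, 2021.

\bibitem[Etheridge and Fleischmann(2004)]{EF04}
A.~M. Etheridge and K.~Fleischmann. Compact interface property for symbiotic branching. \textit{Stochastic Process. Appl.}, 114:127--160, 2004.

\bibitem[Ethier and Kurtz(1986)]{EK86}
S.~N. Ethier and T.~G. Kurtz. \textit{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem[Hammer and Ortgiese(2015)]{HO15}
M.~Hammer and M.~Ortgiese. The infinite rate symbiotic branching model: from discrete to continuous space. Preprint, 2015.

\bibitem[Hammer et~al.(2018)Hammer, Ortgiese, and V\"ollering]{HOV18}
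M.~Hammer, M.~Ortgiese and F.~V\"ollering. A new look at duality for the symbiotic branching model. \textit{Ann. Probab.}, 46:2800--2862, 2018.

\bibitem[Jacod and Shiryaev(2003)]{JS03}
J.~Jacod and A.~N. Shiryaev. \textit{Limit Theorems for Stochastic Processes}. Springer, 2nd edition, 2003.

\bibitem[Jakubowski(1986)]{Ja86}
A.~Jakubowski. On the Skorokhod topology. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.}, 22:263--285, 1986.

\bibitem[Jakubowski(1997)]{Ja97}
A.~Jakubowski. A non-Skorohod topology on the Skorohod space. \textit{Electron. J. Probab.}, 2(4):1--21, 1997.

\bibitem[Klenke and Mytnik(2012)]{KM12}
A.~Klenke and L.~Mytnik. Infinite rate mutually catalytic branching in infinitely many colonies: construction, characterization and convergence. \textit{Probab. Theory Related Fields}, 154:533--584, 2012.

\bibitem[Kurtz(1991)]{Ku91}
T.~G. Kurtz. Random time changes and convergence in distribution under the Meyer--Zheng conditions. \textit{Ann. Probab.}, 19:1010--1034, 1991.

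\bibitem[Le~Gall(1987)]{LG87}
J.-F. Le~Gall. Mouvement brownien, c\^ones et processus stables. \textit{Probab. Theory Related Fields}, 76:587--627, 1987.

\bibitem[Meyer and Zheng(1984)]{MZ84}
P.-A. Meyer and W.~Zheng. Tightness criteria for laws of semimartingales. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.}, 20:353--372, 1984.

\bibitem[Mytnik(1998)]{My98}
L.~Mytnik. Uniqueness for a mutually catalytic branching model. \textit{Probab. Theory Related Fields}, 112:245--253, 1998.

\bibitem[Shiga(1994)]{Sh94}
T.~Shiga. Two contrasting properties of solutions for one-dimensional stochastic partial differential equations. \textit{Canad. J. Math.}, 46:415--437, 1994.

\bibitem[Shimura(1985)]{Sh85}
M.~Shimura. Excursions in a cone for two-dimensional Brownian motion. \textit{J. Math. Kyoto Univ.}, 25:433--443, 1985.

\bibitem[Tribe(1995)]{Tr95}
R.~Tribe. Large time behavior of interface solutions to the heat equation with Fisher--Wright white noise. \textit{Probab. Theory Related Fields}, 102:289--311, 1995.

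\bibitem[Walsh(1986)]{Wa86}
J.~B. Walsh. An introduction to stochastic partial differential equations. In \textit{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180, pages 265--439. Springer, 1986.

\end{thebibliography}

\end{document}
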